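\documentclass[leqno,11pt]{amsart}
\usepackage{amssymb,amsmath}
\allowdisplaybreaks
\newcommand{\R}{\mathbb R}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\curl}{\operatorname{curl}}
\newcommand{\cT}{\mathcal T}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}{Proposition}[section]
\theoremstyle{remark}
\newtheorem{rmk}{Remark}[section]
\numberwithin{equation}{section}

\begin{document}

\title[A short proof for short pulse data]{A short proof of global well-posedness for the 3D compressible Navier--Stokes equations with short pulse type data}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
He, Xu and Zhang proved that short pulse type data, whose density has amplitude $\delta^{-\alpha/\gamma}$, generate global strong solutions of the barotropic Navier--Stokes equations in $\R^3$. We give a short proof of their theorem, with all its estimates and on the whole range $0<\alpha\le\frac{2\gamma}{1+2\gamma}$. There are two ingredients. A pointwise inequality makes the energy estimate for the acceleration linear and detaches it from the estimates for the pressure. The reciprocal pressure solves a linear ODE along particle paths, and the solution formula gives at once the upper bound of the density, its lower bound, and the collapse of the initial bump. Only one of the two original smallness assumptions is needed for global existence.
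\end{abstract}

\maketitle

\section{Introduction}

This paper is concerned with global strong solutions of the system
\begin{equation}\label{CNS}
\left\{\begin{aligned}
&\partial_t\rho+\dv(\rho u)=0,\qquad (t,x)\in\R^+\times\R^3,\\
&\partial_t(\rho u)+\dv(\rho u\otimes u)-\Delta u+\nabla\rho^\gamma=0,\\
&(\rho,u)|_{t=0}=(\rho_0,u_0),\qquad \lim_{|x|\to\infty}\rho(t,x)=1,
\end{aligned}\right.
\end{equation}
for the density $\rho$ and the velocity $u$ of a barotropic fluid, with $\gamma\ge1$. Our aim is to simplify the proof of the global well-posedness theorem of He, Xu and Zhang \cite[Theorem 1.1]{HXZ}.

\subsection{Short review of earlier work}\leavevmode

$\bullet$ Local strong solutions were constructed by Solonnikov \cite{So} and, with vacuum, by Cho, Choe and Kim \cite{CCK}. Global solutions near a constant state are due to Matsumura and Nishida \cite{MN}. Hoff \cite{Ho} introduced the energy estimates for the effective viscous flux and the acceleration on which \cite{HXZ} and the present paper rest. Huang, Li and Xin \cite{HLX2} used them to obtain classical solutions of small energy and large oscillation.

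$\bullet$ Scaling invariant smallness conditions were recently found by Wen \cite{We} and by H.~Xu and Zhong \cite{XZ1} for densities vanishing at infinity. L.~Xu and Zhong \cite{XZ2} treat a positive density at infinity, and bound the density from above by commutator estimates and Zlotnik's inequality. Their threshold depends on $\|\rho_0\|_{L^\infty}$ in an unspecified way, so their theorem does not contain that of \cite{HXZ}, where this dependence is the main issue.

\subsection{Short pulse type initial data}
The model data of \cite{HXZ} are
\[
\rho_0^\gamma=1+\delta^{-\alpha}\varphi(x/\delta),\qquad
u_0=\delta^{1-\alpha}(\nabla\Delta^{-1}\varphi)(x/\delta)+\delta^{1-\frac\alpha2}v(x/\delta),
\]
with Schwartz profiles $\varphi\ge0$ and $v$. The bump of the pressure becomes high and narrow as $\delta\to0$. The divergence of the first term of $u_0$ equals this bump, which therefore does not appear in the effective viscous flux.

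\subsection{Main results and ideas of the proof}
We write
\[
P=\rho^\gamma,\qquad a=P-1,\qquad F=\dv u-a,\qquad D_t=\partial_t+u\cdot\nabla,\qquad \dot u=D_tu .
\]
A subscript $0$ denotes the initial value; in particular $\rho_0\dot u_0=\Delta u_0-\nabla a_0$. The potential energy is $H(\rho)=\int_{\R^3} h(\rho)\,dx$, where
\[
h(\rho)=\frac{\rho^\gamma-1-\gamma(\rho-1)}{\gamma-1}\quad(\gamma>1),\qquad
h(\rho)=\rho\ln\rho-\rho+1\quad(\gamma=1).
\]
The space $W^{2,1}_p$ consists of the functions $f$ with $f,\partial_tf,\nabla^2f\in L^p([0,T]\times\R^3)$.

\subsubsection{Main result (I): the theorem of He, Xu and Zhang}

\begin{theorem}\label{thm1}
Let $\gamma\ge1$, $\delta\in(0,1]$, $0<\alpha\le\frac{2\gamma}{1+2\gamma}$ and $q\in(3,\frac{10}3]$. Suppose that $\nabla\rho_0\in L^q$, $u_0\in H^2$, $\rho_0\ge1$, $\|a_0\|_{L^\infty}=\delta^{-\alpha}$, and
\begin{equation}\label{data}
\begin{aligned}
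&\delta^{\alpha-3}\bigl(\|(\sqrt{\rho_0}u_0,\curl u_0,F_0)\|_{L^2}^2+H(\rho_0)\bigr)\\
&\qquad+\delta^{2\alpha-1}\bigl(\|(\sqrt{\rho_0}\dot u_0,\dv u_0)\|_{L^2}^2+\|a_0\|_{L^6}^2\bigr)=\varepsilon^2 .
\end{aligned}
\end{equation}
There are $\varepsilon_0,C>0$, depending only on $\gamma$, such that for $\varepsilon<\varepsilon_0$ the system \eqref{CNS} has a unique global solution with $\nabla\rho\in L^\infty(0,T;L^q)$ and $u\in W^{2,1}_q$ for every $T>0$. It satisfies
\begin{equation}\label{r1}
\rho\ge2^{-1/\gamma},\qquad |a|\le C\delta^{-\alpha},
\end{equation}
\begin{equation}\label{r2}
\begin{aligned}
&\sup_{t>0}\bigl(\|(\sqrt\rho u,\curl u,F)\|_{L^2}^2+H(\rho)\bigr)\\
&\qquad+\int_0^\infty\|(\nabla u,\sqrt\rho\dot u)\|_{L^2}^2\,dt\le C\varepsilon^2\delta^{3-\alpha},
\end{aligned}
\end{equation}
\begin{equation}\label{r3}
\begin{aligned}
&\sup_{t>0}\bigl(\|(\sqrt\rho\dot u,\dv u)\|_{L^2}^2+\|a\|_{L^6}^2\bigr)\\
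&\qquad+\int_0^\infty\bigl(\|\nabla\dot u\|_{L^2}^2+\|a\|_{L^6}^2\bigr)dt\le C\varepsilon^2\delta^{1-2\alpha},
\end{aligned}
\end{equation}
\begin{equation}\label{r4}
\begin{aligned}
&\delta^{2\alpha-1+\frac\alpha\gamma}\sup_{t>0}\|(\nabla\curl u,\nabla F)\|_{L^2}^2\\
&\qquad+\delta^{\alpha-3+\frac\alpha\gamma}\int_0^\infty\|(\nabla\curl u,\nabla F)\|_{L^2}^2\,dt\le C\varepsilon^2 .
\end{aligned}
\end{equation}
\end{theorem}

\subsubsection{Main result (II): a criterion without parameters}
The parameters $\delta$ and $\alpha$ play no role in the argument. Put
\begin{gather*}
E(t)=\gamma\|\sqrt\rho u\|_{L^2}^2+\gamma H(\rho)+\tfrac12\|(\curl u,F)\|_{L^2}^2,\\
R=\|\rho_0\|_{L^\infty},\qquad A=R^\gamma,\qquad \kappa=R^{3/2}A^2E_0,
\end{gather*}
and let $X(t,y)$ be the flow of $u$, with $X(0,y)=y$. We deduce Theorem \ref{thm1} by substitution from the following statement. Strong solutions are defined in \eqref{class}.

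\begin{theorem}\label{thm2}
For $\gamma\ge1$ there are $\kappa_0,C>0$ with the following property. If $q\in(3,\frac{10}3]$, $\rho_0\ge1$, $\rho_0-1\in H^1\cap W^{1,q}$, $u_0\in H^2$ and $\kappa\le\kappa_0$, then \eqref{CNS} has a unique global strong solution. For all $t\ge0$ and $y\in\R^3$,
\begin{gather}
\tfrac12\le P(t,X(t,y))\bigl(\rho_0(y)^{-\gamma}e^{-\gamma t}+1-e^{-\gamma t}\bigr)\le2,\label{s1}\\
E(t)+\tfrac12\int_0^t\|(\nabla u,\sqrt\rho\dot u)\|_{L^2}^2\,d\tau\le E_0,\label{s2}
\end{gather}
\begin{equation}\label{s3}
\begin{aligned}
&\|(\sqrt\rho\dot u,\dv u)(t)\|_{L^2}^2+\|a(t)\|_{L^6}^2
+\int_0^t\bigl(\|\nabla\dot u\|_{L^2}^2+\|a\|_{L^6}^2\bigr)d\tau\\
&\qquad\le C\bigl(\|\sqrt{\rho_0}\dot u_0\|_{L^2}^2+\|a_0\|_{L^6}^2+RA^2E_0\bigr).
\end{aligned}
\end{equation}
\end{theorem}

\begin{rmk}
Only the first line of \eqref{data} enters $\kappa$. For global existence the second line has to be finite, but need not be small.
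\end{rmk}

\begin{rmk}
By \eqref{s1}, the pressure of each particle stays within a factor $2$ of the solution of the logistic equation $p'=\gamma p(1-p)$. In particular
\[
\|P(t)\|_{L^\infty}\le2+\frac2{\gamma t},\qquad
\int_0^t\|P\|_{L^\infty}\,d\tau\le\frac2\gamma\ln A+2t .
\]
This is the collapse of the bump, for which \cite[Proposition 3.1]{HXZ} uses a dyadic iteration. The large time decay rates and the uniform higher order bounds in Theorems 1.2 and 1.3 of \cite{HXZ} are not considered here.
\end{rmk}

\subsubsection{Idea of the proof}
In \cite{HXZ}, the bounds for $E$, for $\|\sqrt\rho\dot u\|_{L^2}$, for $\|a\|_{L^6}$ and for $\|a\|_{L^\infty}$ depend on one another and are closed simultaneously. Here we assume only $P\le3A$, and each estimate is finished before the next begins.

\smallskip
$\bullet$ \emph{Decoupling of the energy estimates.} We use the same identity for $E$ as \cite[Proposition 2.2]{HXZ}, but bound its nonlinear terms by $E$ and its own dissipation. In the estimate for $\dot u$, the only nonlinear term is $\|\nabla u\|_{L^4}^4$. At each point, $\dv u$ is either $O(A)$ or comparable to $F$. This gives a linear inequality for $\|\sqrt\rho\dot u\|_{L^2}^2$ which contains no integral norm of the pressure. The $L^6$ bound for $a$ becomes a by-product.

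\smallskip
$\bullet$ \emph{One formula for the density.} The function $z=1/P$ satisfies
\[
D_tz+\gamma(1-F)z=\gamma .
\]
Solving this equation replaces the stopping time arguments for the upper and the lower bound \cite[Lemmas 2.2 and 3.1]{HXZ}, as well as the dyadic iteration.

\smallskip
$\bullet$ \emph{Borrowed ideas.} The use of a linear ODE for a negative power of $\rho$ is modelled on the one-dimensional representation formula of Kazhikhov and Shelukhin \cite{KS}. Condition \eqref{affine} is of the kind that appears in Zlotnik's inequality; see \cite{HLX2}. The equation for $\dot u$ and the weight $\min(t,1)$ come from \cite{Ho}. From Sun, Wang and Zhang \cite{SWZ} we take the field $u-\nabla\Delta^{-1}a$ and the application of the logarithmic inequality to the pressure part alone. They also close the estimate for $\dot u$ by Gronwall's lemma, with constants depending on time.

\medskip
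\noindent\textbf{Notations.} From now on $\|\cdot\|_p$ is the norm of $L^p(\R^3)$, $(\cdot\,|\,\cdot)$ is the $L^2$ inner product, and repeated indices are summed. The constant $C$, and the one implied by $\lesssim$, depend only on $\gamma$. We abbreviate
\[
U=\|\nabla u\|_2,\qquad V=\|\sqrt\rho\dot u\|_2,\qquad Z=\|\nabla\dot u\|_2 .
\]

\section{Global well-posedness of the system \eqref{CNS}}

Fix $q\in(3,\frac{10}3]$. A solution on $[0,T]$ is called \emph{strong} if
\begin{equation}\label{class}
\begin{gathered}
\ln\rho\in C([0,T];H^1\cap W^{1,q}),\qquad u\in W^{2,1}_2\cap W^{2,1}_q,\\
\dot u\in C([0,T];L^2)\cap L^2(0,T;H^1).
\end{gathered}
\end{equation}
Then $u\in C([0,T];H^2)$, because $\Delta u=\rho\dot u+\nabla a$. Besides the Gagliardo--Nirenberg--Sobolev inequalities and the $L^p$ boundedness of the Riesz transforms, we use two classical facts.

\begin{lem}\label{local}
If $\|\ln\rho_0\|_{H^1\cap W^{1,q}}+\|u_0\|_{H^2}\le M$, then \eqref{CNS} has a strong solution on $[0,T]$ for some $T=T(M,\gamma,q)>0$. As long as a strong solution exists, it is the only solution with $\nabla\rho\in L^\infty_tL^q$ and $u\in W^{2,1}_q$.
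\end{lem}

The local theory is quoted in \cite{HXZ} from \cite{So}. It is often stated under a condition on the viscosities that excludes the pure Laplacian, so we recall a proof in the Appendix.

\begin{lem}\label{log}
For $f\in L^2\cap W^{1,q}$,
\[
\|\nabla^2\Delta^{-1}f\|_\infty\le C_q\bigl(1+\|f\|_2+\|f\|_\infty\ln(e+\|\nabla f\|_q)\bigr).
\]
\end{lem}

This is the Beale--Kato--Majda inequality \cite{BKM}, in the form \cite[Lemma 2.3]{HLX1}, applied to the field $\nabla\Delta^{-1}f$.

\subsection{The a priori estimates}
Throughout this subsection the data are as in Theorem \ref{thm2}, so $A\ge R\ge1$. The number $\kappa_0\le1$ is small depending only on $\gamma$, and $(\rho,u)$ is a strong solution on $[0,T]$ such that
\begin{equation}\label{boot}
P\le3A\quad\text{on }[0,T]\times\R^3 .
\end{equation}
In particular $\rho\le3R$ and $|a|\le3A$.

Let $G$ be the matrix $G_{ij}=\partial_ju_i-\partial_i\partial_j\Delta^{-1}a$. Its trace is $F$, and its antisymmetric part is that of $\nabla u$. By Plancherel's theorem,
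\begin{equation}\label{G2}
\|G\|_2^2=U^2-2(a\,|\dv u)+\|a\|_2^2=\|(\curl u,F)\|_2^2\le2E .
\end{equation}
The momentum equation $\rho\dot u=\Delta u-\nabla a$ gives $\nabla G=\nabla^2\Delta^{-1}(\rho\dot u)$. Hence
\begin{equation}\label{ell}
\begin{gathered}
\|G\|_6\lesssim\|\nabla G\|_2\lesssim R^{1/2}V,\qquad \|\nabla G\|_6\lesssim RZ,\\
\|G\|_\infty^2\lesssim\|G\|_6\|\nabla G\|_6\lesssim R^{3/2}VZ .
\end{gathered}
\end{equation}
Since $h(1)=h'(1)=0$ and $h''=\gamma\rho^{\gamma-2}>0$, the quotient $a^2/((1+P)h)$ is a continuous function of $\rho\in[0,\infty)$. It is bounded as $\rho\to\infty$. Thus $a^2\lesssim Ah(\rho)$, as also observed in \cite{HXZ,XZ2}, and
\begin{equation}\label{aE}
\|a\|_2^2\lesssim AE,\qquad \|a\|_3^3\lesssim A^2E,\qquad U^2\lesssim\|G\|_2^2+\|a\|_2^2\lesssim AE .
\end{equation}

\subsubsection{Estimates of $\curl u$ and $F$}

\begin{prop}\label{p1}
Inequality \eqref{s2} holds on $[0,T]$.
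\end{prop}

\begin{proof}
As $\rho h'-h=a$, the equations \eqref{CNS} give the usual identities
\begin{equation}\label{basic}
\frac d{dt}H(\rho)=-(a\,|\dv u),\qquad
\frac d{dt}\Bigl(\frac12\|\sqrt\rho u\|_2^2+H(\rho)\Bigr)+U^2=0 .
\end{equation}
Differentiating \eqref{G2}, we find $\frac12\frac d{dt}\|G\|_2^2=-(\rho\dot u\,|\,\partial_tu)-(F\,|\,\partial_ta)$. Here we insert $\partial_tu=\dot u-u\cdot\nabla u$ and
\[
-\partial_ta=\dv(au)+(\gamma-1)a\dv u+\gamma\dv u ,
\]
and note that $(F\,|\dv u)=\|\dv u\|_2^2+\frac d{dt}H(\rho)\le U^2+\frac d{dt}H(\rho)$. Adding $2\gamma$ times the second identity in \eqref{basic}, we obtain
\begin{align*}
E'+\gamma U^2+V^2
&\le(\rho\dot u\,|\,u\cdot\nabla u)-(au\,|\,\nabla F)+(\gamma-1)(a\dv u\,|\,F)\\
&\lesssim R^{1/2}UV\bigl(\|a\|_3+\|G\|_3\bigr).
\end{align*}
The last step uses \eqref{ell}, $\|u\|_6\lesssim U$ and $\|\nabla u\|_3\lesssim\|a\|_3+\|G\|_3$.

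Set $k(t)=R^{3/2}A^2E(t)$. By \eqref{aE}, $R^{1/2}\|a\|_3\lesssim k^{1/3}$. By $\|G\|_3^2\le\|G\|_2\|G\|_6$ and \eqref{G2}--\eqref{aE},
\[
R^{1/2}UV\|G\|_3\lesssim\bigl(R^{3/2}U\|G\|_2\bigr)^{1/2}U^{1/2}V^{3/2}\lesssim k^{1/2}(U^2+V^2).
\]
Therefore
\[
E'+U^2+V^2\le C\bigl(k^{1/3}+k^{1/2}\bigr)(U^2+V^2).
\]
Choose $\kappa_0$ so that $C(k^{1/3}+k^{1/2})\le\frac12$ for $k\le2\kappa_0$. Then $k$ is nonincreasing as long as $k\le2\kappa_0$. Since $k(0)=\kappa\le\kappa_0$, this remains so on $[0,T]$, and integration gives \eqref{s2}.
\end{proof}

\subsubsection{Estimate of $\sqrt\rho\dot u$}

\begin{prop}\label{p2}
With $\sigma(t)=\min(t,1)$,
\begin{equation}\label{acc}
\sup_{[0,T]}V^2+\int_0^TZ^2\,dt\lesssim V_0^2+A^2E_0,\qquad
\int_0^T\sigma Z^2\,dt\lesssim A^2E_0 .
\end{equation}
\end{prop}

\begin{proof}
Write the momentum equation as $\rho\dot u_i=\partial_jS_{ij}$, where $S_{ij}=\partial_ju_i-aI_{ij}$ and $I$ is the identity matrix. We apply to it the operator $\cT f=\partial_tf+\dv(fu)=D_tf+f\dv u$. Since
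\begin{gather*}
\cT\partial_jf=\partial_j\cT f-\partial_k(f\partial_ju_k),\\
D_tS_{ij}=\partial_j\dot u_i-\partial_ju_k\partial_ku_i+\gamma P(\dv u)I_{ij},
\end{gather*}
the result is
\begin{equation}\label{eqacc}
\begin{gathered}
\cT(\rho\dot u_i)-\Delta\dot u_i=\partial_jQ_{ij},\\
Q_{ij}=(S_{ij}+\gamma PI_{ij})\dv u-S_{ik}\partial_ku_j-\partial_ju_k\partial_ku_i .
\end{gathered}
\end{equation}
We have $\cT(\rho\dot u)=\rho D_t\dot u$ and $|Q|\lesssim A|\nabla u|+|\nabla u|^2$. Testing with $\dot u$ gives
\[
(V^2)'+Z^2\le\|Q\|_2^2\lesssim A^2U^2+\|\nabla u\|_4^4 .
\]

Let $d=|\dv u|+|\curl u|$. Then $d\le3A+C|G|$, so at each point either $d\le6A$ or $d\le2C|G|$. In both cases
\[
d^4\lesssim A^2d^2+d\,|G|^3 .
\]
Consequently $\|\nabla u\|_4^4\lesssim\|d\|_4^4\lesssim A^2U^2+U\|G\|_6^3$, and \eqref{ell} yields
\[
(V^2)'+Z^2\le CA^2U^2+gV^2,\qquad g=CR^{3/2}UV .
\]
Multiplying by $\sigma$, we also get
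\[
(\sigma V^2)'+\sigma Z^2\le V^2+CA^2U^2+g\,\sigma V^2 .
\]
By Proposition \ref{p1}, $\int_0^T(U^2+V^2)\,dt\le2E_0$, and so $\int_0^Tg\,dt\lesssim\kappa\le1$. Gronwall's lemma turns the last two inequalities into \eqref{acc}.
\end{proof}

\subsubsection{Estimate of $\rho$}

\begin{prop}\label{p3}
Inequality \eqref{s1} holds on $[0,T]$. In particular $\frac12\le P\le2A$.
\end{prop}

\begin{proof}
By \eqref{ell}, \eqref{s2} and \eqref{acc},
\[
\int_0^T\sqrt\sigma\,\|F\|_\infty^2\,dt\lesssim R^{3/2}\int_0^TV\sqrt\sigma Z\,dt\lesssim R^{3/2}AE_0\le\kappa .
\]
For $0\le s\le t\le T$ we have $\int_s^t\sigma^{-1/2}d\tau\le2+t-s$. The Cauchy--Schwarz inequality then gives, for small $\kappa_0$,
\begin{equation}\label{affine}
\gamma\int_s^t\|F\|_\infty\,d\tau\le C\sqrt{\kappa\,(2+t-s)}\le\tfrac14+\tfrac\gamma4(t-s).
\end{equation}

Fix $y$ and let $z(t)=1/P(t,X(t,y))$. From $D_tP=-\gamma P\dv u$ and $\dv u=F+P-1$ we get $z'+\gamma(1-F)z=\gamma$. Thus
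\[
z(t)=\Phi(0)z(0)+\gamma\int_0^t\Phi(s)\,ds,\qquad
\Phi(s)=e^{-\gamma\int_s^t(1-F(\tau,X(\tau,y)))\,d\tau}.
\]
By \eqref{affine}, $e^{-\frac14-\frac54\gamma(t-s)}\le\Phi(s)\le e^{\frac14-\frac34\gamma(t-s)}$. In terms of $z_*(t)=z(0)e^{-\gamma t}+1-e^{-\gamma t}$, this implies
\[
\tfrac45e^{-1/4}z_*(\tfrac54t)\le z(t)\le\tfrac43e^{1/4}z_*(\tfrac34t).
\]
Since $A^{-1}\le z(0)\le1$, the function $z_*$ is nondecreasing and takes values in $[A^{-1},1]$. As $\frac45e^{-1/4}>\frac12$ and $\frac43e^{1/4}<2$, we conclude that $\frac12z_*\le z\le2z_*$, which is \eqref{s1}. The bounds for $P$ hold everywhere because $X(t,\cdot)$ is onto, $u$ being in $L^1(0,T;W^{1,\infty})$.
\end{proof}

\subsubsection{Estimate of $\nabla\rho$}

\begin{prop}\label{p4}
On $[0,T]$, the quantity $\|\ln\rho\|_{H^1\cap W^{1,q}}+\|u\|_{H^2}$ is bounded by a constant depending only on $\gamma$, $q$, the data and an upper bound for $T$.
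\end{prop}

\begin{proof}
Let $C_*$ denote such constants. The function $\ell=\ln\rho$ satisfies $D_t\ell+a=-F$, hence
\[
D_t\partial_j\ell+\gamma P\,\partial_j\ell=-\partial_ju\cdot\nabla\ell-\partial_jF .
\]
We drop the damping term in the $L^2$ and $L^q$ estimates for this transport equation. For $Y=e+\|\nabla\ell\|_2+\|\nabla\ell\|_q$ we find, using \eqref{ell},
\[
Y'\le C_*\bigl(\|\nabla u\|_\infty Y+V+Z\bigr).
\]
Since $\nabla u=G+\nabla^2\Delta^{-1}a$ and $\nabla a=\gamma P\nabla\ell$, it follows from \eqref{ell}, \eqref{aE} and Lemma \ref{log} that $\|\nabla u\|_\infty\le C_*(V+Z+\ln Y)$. Therefore
\[
(\ln Y)'\le C_*(V+Z+\ln Y),
\]
and $Y\le C_*$ by \eqref{acc} and Gronwall's lemma. Next, $P\ge\frac12$ gives $|\ell|\lesssim|a|$ and $\|u\|_2^2\lesssim E_0$, and $a$ is bounded in $L^2\cap L^\infty$. Finally $\|\Delta u\|_2\le\|\rho\dot u\|_2+\|\nabla a\|_2\le C_*$.
\end{proof}

\subsubsection{Estimate of $a$}
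The last estimate is not needed for global existence.

\begin{prop}\label{p5}
Inequality \eqref{s3} holds on $[0,T]$.
\end{prop}

\begin{proof}
The terms with $\dot u$ and $\dv u$ are covered by \eqref{acc} and \eqref{aE}. For $a$ we argue as in \cite[Proposition 2.4]{HXZ}. We have $\cT(a^6)=-m\,a^5(a+F)$, where $m=1+(6\gamma-1)P$ lies between $1$ and $CA$. Hence
\[
\frac d{dt}\|a\|_6^6+\|a\|_6^6\lesssim A\|F\|_6\|a\|_6^5 .
\]
Dividing by $\|a\|_6^4$ and using Young's inequality and \eqref{ell}, we get
\[
6\frac d{dt}\|a\|_6^2+\|a\|_6^2\lesssim RA^2V^2 .
\]
It remains to integrate and use \eqref{s2}.
\end{proof}

\subsection{Proof of Theorems \ref{thm1} and \ref{thm2}}

\begin{proof}[Proof of Theorem \ref{thm2}]
Let $[0,T^*)$ be the maximal interval of existence of the strong solution given by Lemma \ref{local}. The function $\|P(t)\|_\infty$ is continuous and equals $A$ at $t=0$. By Proposition \ref{p3} there is no first time at which it reaches $3A$. So \eqref{boot} holds for all $T<T^*$.

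If $T^*$ were finite, Proposition \ref{p4} would allow us to apply Lemma \ref{local} with the same $M$ at every time $t<T^*$, and so to continue the solution beyond $T^*$. Thus $T^*=\infty$. Propositions \ref{p1}, \ref{p3} and \ref{p5} give the estimates.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm1}]
We have $a_0\in L^2\cap L^\infty$, because $a_0^2\lesssim Ah(\rho_0)$, and $\nabla a_0=\Delta u_0-\rho_0\dot u_0\in L^2$. Hence $\rho_0-1\in H^1\cap W^{1,q}$. Moreover
\[
A\le2\delta^{-\alpha},\qquad R\le2\delta^{-\alpha/\gamma},\qquad E_0\le\gamma\varepsilon^2\delta^{3-\alpha}.
\]
The assumption $\alpha\le\frac{2\gamma}{1+2\gamma}<1$ now gives
\[
\kappa\lesssim\varepsilon^2\delta^{3\left(1-\frac{1+2\gamma}{2\gamma}\alpha\right)}\le\varepsilon^2,\qquad
RA^2E_0\lesssim\varepsilon^2\delta^{1-2\alpha}\,\delta^{2-\alpha-\frac\alpha\gamma}\le\varepsilon^2\delta^{1-2\alpha}.
\]
So Theorem \ref{thm2} applies if $\varepsilon_0=\varepsilon_0(\gamma)$ is small. Its estimates \eqref{s1}, \eqref{s2} and \eqref{s3} yield \eqref{r1}, \eqref{r2} and \eqref{r3}. By \eqref{ell}, $\|(\nabla\curl u,\nabla F)\|_2^2\lesssim\delta^{-\alpha/\gamma}V^2$, so \eqref{r4} follows from \eqref{r2} and \eqref{r3}. The stated regularity is part of \eqref{class}, and uniqueness is part of Lemma \ref{local}.
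\end{proof}

\appendix
\section{The local theory}

We recall the standard proof of Lemma \ref{local}. It uses no smallness. Let $T\le1$ and $\mathcal X=W^{2,1}_2\cap W^{2,1}_q$. Note that $H^2\subset W^{2-2/q,q}$ because $q\le\frac{10}3$.

We use parabolic maximal regularity in the following form (\cite{Kr}; see \cite[Chapter IV]{LSU} for the initial trace). Suppose that $\|\ln\rho\|_{L^\infty_tW^{1,q}}\le M+1$, so that $\rho^{\pm1}$ are bounded and uniformly H\"older continuous in $x$. Then the problem $\rho\partial_tu-\Delta u=f$, $u(0)=u_0$, has a unique solution in $\mathcal X$, and
\[
\|u\|_{\mathcal X}\le C_M\bigl(\|u_0\|_{H^2}+\|f\|_{L^2_{t,x}\cap L^q_{t,x}}\bigr).
\]
All constants in this appendix may depend on $M,\gamma,q$, but not on $T$.

\smallskip
\noindent\textbf{Step 1. Existence.}
Let $K=C_MM+1$ and $B=\{v\in\mathcal X: v(0)=u_0,\ \|v\|_{\mathcal X}\le K\}$. This set contains $e^{t\Delta}u_0$. For $v\in B$, the trace theorem and H\"older's inequality give
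\[
\|v\|_{L^\infty_t(H^1\cap W^{1,q})}\le C_K,\qquad \|v\|_{L^1_t(H^2\cap W^{2,q})}\le C_K\sqrt T .
\]
Define $\rho=e^\ell$ and $u$, with data $(\rho_0,u_0)$, by
\[
\partial_t\ell+v\cdot\nabla\ell=-\dv v,\qquad
\rho\partial_tu-\Delta u=-\rho v\cdot\nabla v-\nabla\rho^\gamma .
\]
For small $T$, the transport estimate bounds $\ell$ in $C([0,T];H^1\cap W^{1,q})$ by $(M+C_K\sqrt T)e^{C_K\sqrt T}\le M+1$. Then $\partial_t\rho$ and the right side of the second equation are bounded by $C_K$ in $L^\infty_t(L^2\cap L^q)$. So $\|u\|_{\mathcal X}\le C_M(M+C_KT^{1/q})\le K$ for small $T$, that is, $u\in B$.

For $v_1,v_2\in B$, write $\tilde f=f_1-f_2$. Then
\begin{align*}
\partial_t\tilde\ell+v_1\cdot\nabla\tilde\ell&=-\tilde v\cdot\nabla\ell_2-\dv\tilde v,\\
\rho_1\partial_t\tilde u-\Delta\tilde u&=-\tilde\rho\,(\partial_tu_2+v_2\cdot\nabla v_2)
-\rho_1(v_1\cdot\nabla\tilde v+\tilde v\cdot\nabla v_2)-\nabla\tilde P .
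\end{align*}
Test these equations with $\tilde\ell$ and $\tilde u$, and use $\|fg\|_2\le C_q\|f\|_q\|g\|_{H^1}$. This gives $\|\tilde\ell\|_{L^\infty_tL^2}\le C_K\sqrt T\|\tilde v\|_{L^2_tH^1}$ and
\[
\frac d{dt}\|\sqrt{\rho_1}\tilde u\|_2^2+\|\tilde u\|_{H^1}^2
\le C_K\Bigl(\|\tilde u\|_2^2+(1+\|\partial_tu_2\|_q^2)\|\tilde\ell\|_2^2+\|\tilde v\|_{H^1}\|\tilde u\|_2\Bigr).
\]
By Gronwall's lemma,
\begin{equation}\label{contr}
\|\tilde u\|_{L^2_tH^1}\le C_K\sqrt T\,\|\tilde v\|_{L^2_tH^1}.
\end{equation}
By weak compactness $B$ is closed in $L^2_tH^1$. So $v\mapsto u$ has a fixed point for small $T$, and it solves \eqref{CNS}.

\smallskip
\noindent\textbf{Step 2. Uniqueness.}
For any solution with $u\in W^{2,1}_q$, the continuity equation gives $\ln\rho\in L^\infty_tW^{1,q}$, and the constant in \eqref{contr} depends only on these norms. The proof of \eqref{contr} also works for the measure $\phi\,dx$ with $\phi=(1+|x|^2)^{-2}$, since $|\nabla\phi|\le2\phi$ produces only terms that are absorbed in the same way. This measure is finite, so the difference of two such solutions has finite weighted norms. Taking $v_i=u_i$, we see that the solutions agree for a short time, and by repetition on their common interval.

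\smallskip
\noindent\textbf{Step 3. Regularity of $\dot u$.}
For the solution of Step 1, $\rho\dot u=\Delta u-\nabla a$ belongs to $L^2_tL^2\cap C_tH^{-1}$, and the derivation of \eqref{eqacc} is valid in distributions. Also $Q\in L^2_tL^2$, since $\nabla u\in L^\infty_tL^2\cap L^2_tL^\infty$. Consider the linear problem
\[
\cT(\rho w)-\Delta w=\dv Q,\qquad w(0)=\dot u_0\in L^2 .
\]
For $\zeta=\sqrt\rho\,w$ it reads
\[
D_t\zeta+\tfrac12\zeta\dv u-\rho^{-1/2}\Delta(\rho^{-1/2}\zeta)=\rho^{-1/2}\dv Q .
\]
Multiplication by $\rho^{\pm1/2}$ is bounded on $H^1$, uniformly in time. So the associated bilinear form is bounded on $H^1$ and coercive up to an $L^2$ term. For such forms, with data in $L^2$ and source in $L^2_tH^{-1}$, the theorem of J.-L.~Lions \cite[Chapter 3]{LM} gives a solution in $C_tL^2\cap L^2_tH^1$ satisfying the energy identity.

The difference $n=\rho(w-\dot u)\in L^2_tL^2$ solves $\cT n=\Delta(n/\rho)$ with $n(0)=0$. Testing with $(1-\Delta)^{-1}n$ gives
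\[
\frac12\frac d{dt}\|n\|_{H^{-1}}^2+\|\rho^{-1/2}n\|_2^2\le C_K\|n\|_2\|n\|_{H^{-1}},
\]
so $n=0$. Thus $\dot u=w$, which proves \eqref{class} and justifies testing \eqref{eqacc} with $\dot u$. \qed

\end{document}
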